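\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

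\title[Limits of \'Alvarez classes]{Limits of \'Alvarez classes \\ of Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C12; Secondary: 57R30}

\begin{abstract}
Nozawa stated that the \'Alvarez class of a smooth family of Riemannian foliations on a closed manifold depends continuously on the parameter. We give a short proof of continuity wherever the foliation is minimizable, and wherever the noncompact semisimple part of the structural Lie algebra does not jump. This covers a dense open set of parameters in every family, and all parameters in Nozawa's applications to polycyclic fundamental groups and to polynomial growth. It falls short of the full statement. We show by an example that the proposition on which the original proof rests is false, and we show that the full statement implies a rigidity property of affine Lie foliations which we can neither prove nor disprove.
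\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection*{The \'Alvarez class and minimizability}
A foliation is called minimizable if its leaves are minimal submanifolds for some Riemannian metric. For a Riemannian foliation $\F$ on a closed manifold $M$ this is a cohomological condition.
\begin{itemize}
\item Masa \cite{Masa} expressed it through the top-degree basic cohomology.
\item \'Alvarez L\'opez \cite{AL} attached to $\F$ a class $\xi(\F)\in H^1(M;\R)$ which vanishes exactly when $\F$ is minimizable.
\item Nozawa \cite[Corollaries 3 and 4]{N2} proved that the periods of $\xi(\F)$ are logarithms of algebraic integers if $\pi_1M$ is polycyclic or the leaves have polynomial growth.
\end{itemize}
Let $\{\F^t\}_{t\in U}$ be a smooth family of Riemannian foliations on $M$, where $U\subset\R^\ell$ is an open neighborhood of $0$. The main theorem of \cite{N1} is the assertion
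\begin{equation}\tag{C}
t\longmapsto \xi(\F^t)\in H^1(M;\R)\ \text{ is continuous.}
\end{equation}
\emph{We do not prove \textup{(C)} in full.} We prove it under an additional hypothesis, and we explain why the remaining case is not settled by \cite{N1} either.

\subsection*{A continuity theorem}
For a real Lie algebra $\fg$, let $\sigma(\fg)$ be the dimension of the symmetric space of a Levi subalgebra. Thus $\sigma(\fg)=0$ when the Levi subalgebra is compact, for instance when $\fg$ is solvable. Let $\sigma(\F)$ be the value of $\sigma$ on the structural Lie algebra of $\F$.

\begin{theorem}\label{main}
Let $t_n\to0$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\sigma(\F^{t_n})\le\sigma(\F^0)$ for all $n$;
\item[(b)] $\F^0$ is minimizable.
\end{enumerate}
Then $\xi(\F^{t_n})\to\xi(\F^0)$.
\end{theorem}

The dimension of the leaf closures, whose jumps are the difficulty emphasized in \cite{N1}, is not required to be constant.

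The proof of (a) has three steps. We pass to the frame bundle and show that the operators of averaging over leaf closures subconverge to averaging over the fibers of a fibration. A commutator argument bounds $\sigma$ for the Lie algebra of these fibers. This bound provides invariant measures, and they show that the limit of the \'Alvarez forms represents $\xi(\F^0)$. The theorem of Dom\'inguez \cite{D}, the leafwise Moser argument and the auxiliary minimal metrics used in \cite{N1} are not needed.

\subsection*{Deformations of minimizable foliations}
\begin{corollary}\label{cor1}
For every family, $\xi(\F^t)$ is continuous at each point of a dense open subset of $U$. It is continuous on all of $U$ if $\pi_1M$ contains no nonabelian free group, or if the leaves of every $\F^t$ have polynomial growth.
\end{corollary}

Polynomial growth means volume growth, as in \cite{N2}; it holds for all flows. We recover the main applications made in \cite{N1}.

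\begin{corollary}\label{cor2}
Let $U$ be connected. If $\pi_1M$ is polycyclic, or if the leaves of every $\F^t$ have polynomial growth, then $\xi(\F^t)$ does not depend on $t$. In particular, one $\F^t$ is minimizable if and only if all are.
\end{corollary}

\subsection*{The remaining case}
The proof of (C) in \cite{N1} rests on its Proposition~21, which says that certain fiberwise averages of the mean curvature form represent the \'Alvarez class. (We quote the arXiv version; we have not seen the journal version.) Section~\ref{sec:counter} gives a $4$-dimensional counterexample to that proposition, and Proposition~\ref{rep} is our substitute for it.

The example does not disprove (C). It does point to a problem which any proof of (C) must solve. Let $\GA\subset\PSL(2,\R)$ be the group of orientation-preserving affine maps of the line.

\begin{proposition}\label{rigid}
Assume \textup{(C)}. Let $\rho_0\colon\pi_1M\to\GA$ be the holonomy of a $\GA$-Lie foliation on a closed connected manifold, and let $\rho_t\colon\pi_1M\to\PSL(2,\R)$ be a smooth deformation of $\rho_0$. Then $\rho_t$ is not Zariski dense for any sufficiently small $t$.
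\end{proposition}

We do not know whether this conclusion is true; see Section~\ref{sec:rigid}.

\subsection*{Sources of the ideas}
The reduction to the frame bundle and the idea of averaging over a fibration coarser than the leaf closures come from \cite{N1}. There the fibration is defined by the functions which are basic for all $t$; we use limits of basic functions along a sequence. In both cases the construction follows Molino \cite{Molino}. The description of the basic projection by averaging is due to \'Alvarez L\'opez \cite{AL}, and the link with unimodularity goes back to El Kacimi and Nicolau \cite{EN}. Lemma~\ref{zass} adapts the commutator argument of Zassenhaus \cite{Z}, as it is used in collapsing theory \cite{Fukaya}.

\section{Basic definitions}

\subsection{Families and the \'Alvarez class}
Throughout, $M$ is closed and, without loss of generality, connected. A \emph{smooth family of Riemannian foliations} consists of a smooth foliation of $M\times U$ tangent to the slices $M\times\{t\}$, and of holonomy-invariant metrics on the normal bundles of the induced foliations $\F^t$, smooth in $t$.

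Let $\kappa$ be the mean curvature form of a Riemannian foliation $\F$ for a bundle-like metric, and let $\kappa_b$ be its $L^2$-orthogonal projection to the basic $1$-forms. We integrate against densities, so no orientation is needed. By \cite[Corollary 3.5, Theorems 5.2 and 6.4]{AL}, the form $\kappa_b$ is closed, its class $\xi(\F)$ is independent of the metric, and $\xi(\F)=0$ if and only if $\F$ is minimizable.

\subsection{The invariant $\sigma$}
Let $\fs$ be a Levi subalgebra of $\fg$, with Cartan decomposition $\fs=\fu\oplus\fp$, so that $\sigma(\fg)=\dim\fp$. Let $\fa(\fg)$ be the sum of $\rad\fg$ and the compact simple ideals of $\fs$. It is an ideal of $\fg$, and $\fg/\fa(\fg)$ is semisimple without compact factors.

\begin{lemma}\label{sigma}
\begin{enumerate}
\item[(i)] $\sigma$ is a lower semicontinuous function of the structure constants.
\item[(ii)] If $\fh\subset\fg$ is a subalgebra, then $\sigma(\fh)\le\sigma(\fg)$. Equality implies $\fh+\fa(\fg)=\fg$.
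\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $[\fg,\fg]=\fp\oplus\fu\oplus[\fg,\rad\fg]$. The Killing form of $\fg$ is positive definite on $\fp$, negative definite on $\fu$, and has the last summand in its kernel. So $\sigma(\fg)$ is its positive index on $[\fg,\fg]$. Write a basis of $\fp$ as sums of brackets. For nearby structure constants, the same expressions still have a positive definite Gram matrix.

(ii) The noncompact part $\fu'\oplus\fp'$ of a Levi subalgebra of $\fh$ embeds in $\bar\fg=\fg/\fa(\fg)$. By Mostow \cite{Mostow}, a Cartan decomposition of a semisimple subalgebra of a semisimple Lie algebra extends to the whole algebra. So we may assume $\fp'\subset\bar\fp$, which gives the inequality. In case of equality $\fp'=\bar\fp$, and $\bar\fp$ generates $\bar\fg$.
\end{proof}

\section{Reduction to the transversely parallelizable case}

\subsection{Transverse parallelisms}\label{sec:tp}
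Let $\F$ be a transversely parallelizable foliation of codimension $q$ on a closed connected manifold $N$. The parallelism is a basic $\R^q$-valued $1$-form $\omega$ with kernel $T\F$. Choose a metric for which $\omega$ is isometric on $(T\F)^\perp$, and let $m$ be its volume density.

For $a\in\R^q$, let $X_a$ be the vector field orthogonal to the leaves with $\omega(X_a)=a$. Its time-one map $\phi_a$ preserves $\F$. The functions $c(a,b)=\omega([X_a,X_b])$ are basic, and $L_{X_a}\omega=-c(a,\omega)$. Hence
\begin{equation}\label{D}
\phi_a^*\omega=D_a\,\omega,\qquad \frac{d}{du}D_{ua}(x)=-c_{\phi_{ua}(x)}(a,\cdot)\,D_{ua}(x),\qquad D_0=I.
\end{equation}
The inverse function theorem gives the following property, uniformly for compact families of such structures.
\begin{enumerate}
\item[(P)] Every point $z$ near $y$ is reached from $y$ by applying some $\phi_a$ and then following a path in a leaf. Both $|a|$ and the length of that path are $O(\dist(y,z))$.
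\end{enumerate}

Call a fiber bundle $p\colon N\to V$ \emph{adapted} if $p$ is constant on leaves, every $X_a$ projects to $V$, and $c$ is a function on $V$. The fibers may be disconnected. We keep the names $X_a$ and $\phi_a$ for the projections. For $v\in V$,
\[
\fl_v=\{a\in\R^q : X_a(v)=0\}
\]
is a Lie algebra with bracket $c_v$, because the corresponding fields form a transverse parallelism of $p^{-1}(v)$ with constant brackets. By \eqref{D}, $D_a$ is a function on $V$, and for $a\in\fl_v$ the matrix $D_a(v)$ acts on $\fl_v$ as $e^{-\ad a}$.

By Molino's structure theorem \cite[Chapter 4]{Molino}, the leaf closures are the fibers of a bundle $N\to W$, and each carries a Lie foliation with dense leaves. This bundle is adapted, and its Lie algebra is the structural Lie algebra $\fh$. Every adapted $p$ factors through a bundle $W\to V$. We fix $x_0\in N$ and compute $\fh$ and $\fl=\fl_{p(x_0)}$ at this point, so that $\fh\subset\fl\subset\R^q$.

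For an adapted $p$, put $m_V=p_*m$ and let $\dv_V$ be the divergence with respect to $m_V$. Let $E_V$ be the orthogonal projection onto the functions on $V$. It is an average over fibers, so it preserves smoothness and does not increase the supremum norm. For $f\in C^\infty(N)$,
\begin{equation}\label{div}
E_V\dv(fX_a)=\dv_V\big((E_Vf)X_a\big),
\end{equation}
since both sides pair with $h\in C^\infty(V)$ to give $-\int_N f\,X_ah\,dm$.

Splitting the divergence into its normal and leafwise parts gives $\dv X_a=\tau_a-\kappa(X_a)$, where $\tau_a=-\tr c(a,\cdot)$. Define a $1$-form $\kappa_V$, vanishing on the leaves, by
\begin{equation}\label{kappa}
\kappa_V(X_a)=E_V\big(\kappa(X_a)\big)=\tau_a-\dv_VX_a .
\end{equation}
The basic $1$-forms are the combinations of the components of $\omega$ with coefficients in $C^\infty(W)$. So the basic projection applies $E_W$ to each coefficient, and $\kappa_b=\kappa_W$.

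\subsection{The frame bundle}\label{sec:frame}
For a Riemannian foliation $\F$ on $M$, let $\pi\colon N\to M$ be a component of the transverse orthonormal frame bundle. The lifted foliation is parallelized by the canonical form and the transverse Levi-Civita connection form \cite{Molino}. Its structural Lie algebra is by definition that of $\F$.

The \'Alvarez class of the lift is $\pi^*\xi(\F)$. This is also shown in \cite{N2}; here is a short argument. Use the connection and a bi-invariant metric on the fibers to make $\pi$ a Riemannian submersion. The lifted leaves are horizontal, so their mean curvature form is $\pi^*\kappa$. The basic projection commutes with the structure group. Acting coefficient by coefficient, it also preserves the forms that vanish on the fibers of $\pi$. Hence $(\pi^*\kappa)_b=\pi^*\beta$ for some basic form $\beta$ on $M$. Since $\pi^*$ multiplies $L^2$ products by a constant, $\beta=\kappa_b$.

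In a smooth family, the frame bundles for small $t$ can be identified over $M$, and all these data are then smooth in $t$. The map $\pi^*$ is injective on $H^1$, because the image of $\pi_1N$ has finite index in $\pi_1M$. It therefore suffices to prove Theorem~\ref{main}(a) for smooth families of the structures of Section~\ref{sec:tp}.

\section{A representative of the \'Alvarez class}

\begin{proposition}\label{rep}
Let $p\colon N\to V$ be adapted. If $\sigma(\fl)=\sigma(\fh)$, then $\kappa_V-\kappa_b$ is exact.
\end{proposition}

\begin{proof}
Let $w_0\in W$ be the image of $x_0$, and let $Y$ be the component of $w_0$ in its fiber of $W\to V$. The fields $X_a$ with $a\in\fl$ define a transitive action on $Y$ of the simply connected group $L$ with Lie algebra $\fl$. The isotropy algebra at $w_0$ is $\fh$.

Let $R\subset L$ be the connected normal subgroup with Lie algebra $\fa(\fl)$. By Lemma~\ref{sigma}(ii), the $R$-orbit of $w_0$ is open. By normality all $R$-orbits are open, so $R$ is transitive on $Y$. As an extension of a compact group by a solvable group, $R$ is amenable, so it preserves a probability measure on $Y$. An invariant probability measure on a homogeneous space is unique and is a smooth positive density. By uniqueness and normality, this measure is $L$-invariant.

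The maps $\phi_a$ generate a transitive group on $W$. Since $D_a$ is a function on $V$, the map $\phi_a$ carries the action of $\fl_v$ on the fiber over $v$ to the action of $\fl_{\phi_a(v)}$ on the fiber over $\phi_a(v)$. Hence each component of each fiber has a unique invariant probability density, and the resulting fiberwise density $\nu$ is preserved by all $\phi_a$. It is smooth, being constant in the local trivializations $(a,y)\mapsto\phi_a(y)$, where $a$ runs over small vectors in a complement of $\fl_v$.

The product $m'$ of $\nu$ and $m_V$ is therefore a smooth positive density on $W$, for which $X_a$ has divergence $\dv_VX_a$. Write $m_W=e^hm'$. Then $\dv_WX_a=\dv_VX_a+X_ah$, and \eqref{kappa} gives $\kappa_V-\kappa_W=dh$.
\end{proof}

\section{Continuity of the \'Alvarez classes}

Consider a smooth family of the structures of Section~\ref{sec:tp}, and a sequence $t_n\to0$. An index $n$ marks the objects at $t_n$, and objects without index belong to $t=0$. Put $E_n=E_{W_n}$, and let $F_n$ be the closure of the leaf of $\F^{t_n}$ through $x_0$.

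\subsection{The limit fibration}

\begin{lemma}\label{limit}
After passing to a subsequence, there is a bundle $p\colon N\to V$, adapted to $\F^0$, such that $E_nf_n\to E_Vf$ in $C^\infty(N)$ whenever $f_n\to f$ in $C^\infty(N)$. In particular $\kappa_b^n\to\kappa_V$.
\end{lemma}

\begin{proof}
By \eqref{div},
\[
X^n_a(E_nf)=E_n\dv^n(fX^n_a)-(E_nf)\,E_n\dv^nX^n_a,
\]
and the leafwise derivatives of $E_nf$ vanish. By induction on $k$, we get $\|E_nf\|_{C^k}\le C_k\|f\|_{C^k}$ with $C_k$ independent of $n$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence satisfies $E_nf_n\to Ef$ whenever $f_n\to f$, for some operator $E$ on $C^\infty(N)$.

Let $\A$ be the algebra of $C^\infty$-limits of sequences $f_n\in C^\infty(W_n)$. Then $E$ is a projection onto $\A$, symmetric with respect to $m$. Passing to the limit shows that $\A$ consists of $\F^0$-basic functions, contains the components of $c$, and is invariant under all $X_a$ and $\phi_a$.

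Declare two points equivalent if no function in $\A$ separates them, and let $p\colon N\to V$ be the quotient, which is Hausdorff. The classes are unions of leaves and are permuted by the $\phi_a$. The map $p$ is open: if $y$ is equivalent to $x$, then by (P) each point near $y$ is equivalent to $\phi_a(x)$ for some small $a$.

The dimension $k$ of $\{df_x:f\in\A\}$ is invariant under the $\phi_a$. It is constant along leaves, since the functions $X_af$ are basic. By (P) it is constant. Near any point, choose $f_1,\dots,f_k\in\A$ with independent differentials. On a small box, every element of $\A$ is a smooth function of these. Such tuples are therefore compatible charts on $V$, and $p$ is a submersion. By compactness it is a fiber bundle, and it is adapted by the properties of $\A$.

Finally, $Ef-E_Vf$ is a function on $V$ orthogonal to $\A$. By the Stone--Weierstrass theorem $\A$ is dense in $C(V)$, so $E=E_V$.
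\end{proof}

\subsection{The limit Lie algebra}

\begin{lemma}\label{zass}
For the bundle of Lemma~\ref{limit}, $\sigma(\fl)\le\liminf_n\sigma(\fh_n)$.
\end{lemma}

\begin{proof}
Pass to a subsequence which realizes the lower limit and along which the subspaces $\fh_n\subset\R^q$ converge to some $\fh_\infty$. Every function on $V$ is a limit of functions on $W_n$, so $\fh_\infty\subset\fl$. It is a subalgebra, and $\sigma(\fh_\infty)\le\liminf\sigma(\fh_n)$ by Lemma~\ref{sigma}(i). Let $\fk$ be the last term of the derived series of $\fl$. It is a perfect ideal containing the Levi subalgebras of $\fl$. By Lemma~\ref{sigma}(ii), it suffices to show that $\fk\subset\fh_\infty$.

Put $S_n=\{a\in\R^q:\phi^n_a(F_n)=F_n\}$. The map $\phi_a^n$ permutes the leaf closures, so $a\in S_n$ as soon as it sends one point of $F_n$ into $F_n$. The set $S_n$ is closed, is stable under multiplication by integers, and coincides with $\fh_n$ near $0$. It has two further properties.
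\begin{enumerate}
\item[(A)] \emph{Every $a\in\fl$ is a limit of elements $a_n\in S_n$.}
\item[(B)] \emph{If $\gamma$ is a path of small length $r$ with both ends in $F_n$, then $\int_\gamma\omega^n$ lies within $O(r^2)$ of $S_n$, uniformly in $n$.}
\end{enumerate}

For (A) we may assume that $a$ is small. The point $y=\phi_a(x_0)$ lies in the fiber of $p$ through $x_0$. If $f\ge0$ and $f(y)>0$, then $E_nf(x_0)\to E_Vf(x_0)>0$, so the support of $f$ meets $F_n$ for large $n$. Hence $y$ is a limit of points $y_n\in F_n$. By the inverse function theorem, $y_n$ lies on the leaf of $\phi^n_{a_n}(x_0)$ for some $a_n\to a$, and then $a_n\in S_n$.

For (B), use (P) to join the ends of $\gamma$ by an orbit of some $X^n_a$ followed by a path in a leaf. Then $a\in S_n$, and $\omega^n$ has integral $a$ along this new path. The two paths bound a disc of area $O(r^2)$, and Stokes' theorem applies.

Now suppose that $\fk\not\subset\fh_\infty$. Let $B$ be the closed unit ball of $\fk$, and choose $a_i,b_i\in B$ such that the $[a_i,b_i]$ form a basis of $\fk$. Fix $\varepsilon>0$ so small that
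\begin{itemize}
\item the $[a_i,b_i']$ form a basis of $\fk$ whenever $b_i'\in\fl$ and $|b_i'-b_i|\le\varepsilon$;
\item some point of $B$ has distance greater than $\varepsilon$ from $\fh_\infty$.
\end{itemize}
Consider the continuous functions
\[
e_n(r)=\max_{b\in B}\dist(b,r^{-1}S_n),\qquad r>0.
\]
For fixed $r$ we have $e_n(r)\to0$, by (A). For fixed large $n$ we have $e_n(r)>\varepsilon$ for small $r$, since $S_n$ coincides with $\fh_n$ near $0$. So the smallest $r_n$ with $e_n(r_n)\le\varepsilon$ satisfies $e_n(r_n)=\varepsilon$ and $r_n\to0$. Along a subsequence, the distance functions of the sets $r_n^{-1}S_n$ converge locally uniformly to that of a closed set $\Lambda$, and
\begin{equation}\label{eps}
\max_{b\in B}\dist(b,\Lambda)=\varepsilon .
\end{equation}

Let $b\in\Lambda$, and choose $\hat b_n=r_nb+o(r_n)$ in $S_n$. The time-one orbits of $X^n_{\hat b_n}$ which start in $F_n$ end in $F_n$. We use these paths in three ways.
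\begin{itemize}
\item Write $f\in C^\infty(V)$ as a limit of $f_n\in C^\infty(W_n)$. The increment of $f_n$ along the path from $x_0$ is $0=r_nX_bf(x_0)+o(r_n)$. Hence $\Lambda\subset\fl$.
\item Concatenate two such paths and apply (B). This shows that $\Lambda$ is closed under addition. It is symmetric, so it is a closed subgroup of $\fl$.
\item Let $a\in\fl$, and take $\hat a_n\to a$ in $S_n$ by (A). The image under $\phi^n_{\hat a_n}$ of the path from $x_0$ has both ends in $F_n$. By \eqref{D}, the integral of $\omega^n$ along it is $r_ne^{-\ad a}b+o(r_n)$. So $e^{-\ad a}b\in\Lambda$, by (B).
\end{itemize}
Thus for $a\in\fl$ and $b\in\Lambda$, the curve $u\mapsto e^{-u\ad a}b-b$ lies in the identity component $\Lambda^0$ of $\Lambda$, which is a vector subspace. Differentiating gives $[a,b]\in\Lambda^0$.

By \eqref{eps} there are $b_i'\in\Lambda$ with $|b_i'-b_i|\le\varepsilon$. The brackets $[a_i,b_i']$ span $\fk$ and lie in $\Lambda^0$. So $\fk\subset\Lambda$, which contradicts \eqref{eps}.
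\end{proof}

\subsection{Proof of Theorem~\ref{main}}
(a) We work on the frame bundle, as in Section~\ref{sec:frame}. It suffices to show that every subsequence has a further subsequence along which the classes converge to $\xi(\F^0)$. Take the one given by Lemma~\ref{limit}. By Lemmas~\ref{sigma}(ii) and~\ref{zass},
\begin{equation}\label{chain}
\sigma(\fh)\le\sigma(\fl)\le\liminf_n\sigma(\fh_n).
\end{equation}
Under hypothesis (a) these are equalities. So $\kappa_b^n\to\kappa_V$, and $\kappa_V$ is cohomologous to $\kappa_b$ by Proposition~\ref{rep}.

(b) Let $g$ be a metric on $M$ for which the leaves of $\F^0$ are minimal, and let $Q$ be their orthogonal complement. For small $t$, define a bundle-like metric $g^t$ by declaring $T\F^t$ and $Q$ orthogonal, using $g$ on $T\F^t$ and the transverse metric of $\F^t$ on $Q$. The mean curvature form depends only on the leafwise metric and on the orthogonal complement, so $\kappa^0=0$. Therefore
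\[
\|\kappa_b^t\|_{L^2(g^t)}\le\|\kappa^t\|_{L^2(g^t)}\longrightarrow0 .
\]
Closed forms which tend to zero in $L^2$ have cohomology classes which tend to zero. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The inequalities \eqref{chain} do not use hypothesis (a), and any parameter can play the role of $0$. So the bounded integer-valued function $\sigma(\F^t)$ is lower semicontinuous. It is therefore locally constant on a dense open set, and there Theorem~\ref{main}(a) applies.

In the two special cases we show that $\sigma(\F^t)=0$ for all $t$. For polynomial growth, the structural Lie algebra is nilpotent by Carri\`ere \cite{C2}.

Suppose instead that $\pi_1M$ contains no nonabelian free group. Let $F$ be a leaf closure in the frame bundle $N$. The maps $\pi_1F\to\pi_1N\to\pi_1M$ have abelian kernels, so $\pi_1F$ contains no such group either. The holonomy of the Lie foliation on $F$ maps $\pi_1F$ densely into the simply connected group with Lie algebra $\fh$. If $\sigma(\fh)>0$, then $\pi_1F$ maps densely into a nontrivial connected semisimple linear group. The image is not virtually solvable, so it contains a nonabelian free group by the Tits alternative \cite{Tits}. This subgroup lifts to $\pi_1F$, a contradiction.
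\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Each period of $\xi(\F^t)$ is continuous in $t$ by Corollary~\ref{cor1}. By the result of \cite{N2} quoted in the introduction, it takes countably many values. So it is constant.
\end{proof}

\section{Examples and the remaining case}

\subsection{An average which does not represent the \'Alvarez class}\label{sec:counter}
In our notation, Proposition~21 of \cite{N1} asserts that $\kappa_V$ is cohomologous to $\kappa_b$ for every adapted $p$, provided that
\begin{itemize}
\item the metric is also bundle-like for the fibers of $p$, and these fibers are minimal;
\item the manifold, the fibers of $p$ and the bundle $N\to W$ are orientable.
\end{itemize}
We show that this fails for the frame bundle of Carri\`ere's flow \cite{C1}. See \cite{HLR} for more on Lie flows of codimension $3$.

Let $A\in\mathrm{SL}(2,\Z)$ have eigenvalues $\lambda>1>\lambda^{-1}$, and let $x,y$ be linear eigencoordinates. Let $T^3_A$ be the quotient of $T^2\times\R$ by $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,z-1)$. It carries the forms
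\[
\theta=(\log\lambda)\,dz,\qquad \eta=\lambda^zdx,\qquad \zeta=\lambda^{-z}dy,
\]
which satisfy $d\theta=0$, $d\eta=\theta\wedge\eta$ and $d\zeta=-\theta\wedge\zeta$. On $N=T^3_A\times S^1$, with angular coordinate $\varphi$, put
\[
\omega_1=\cos\varphi\,\theta+\sin\varphi\,\eta,\qquad
\omega_2=-\sin\varphi\,\theta+\cos\varphi\,\eta,\qquad
\omega_3=d\varphi+\eta .
\]
Then
\[
d\omega_1=\omega_3\wedge\omega_2,\qquad d\omega_2=\omega_1\wedge\omega_3,\qquad d\omega_3=\omega_1\wedge\omega_2 .
\]
So $\omega$ defines an $\mathfrak{sl}(2,\R)$-Lie foliation, whose leaves are the $y$-lines. The leaf closures are the fibers of the map $(z,\varphi)$ to a torus.

Declare $\omega_1,\omega_2,\omega_3,\zeta$ orthonormal, and let $V$ be a point. The structure functions are constant, so all the hypotheses above hold. The characteristic form of the leaves is $\zeta$, and $d\zeta=-\theta\wedge\zeta$ gives
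\[
\kappa=\theta=\cos\varphi\,\omega_1-\sin\varphi\,\omega_2 .
\]
This form is basic, so $\kappa_b=\theta$, which is not exact. On the other hand, the volume form is $\theta\wedge\eta\wedge d\varphi\wedge\zeta$, so $\cos\varphi$ and $\sin\varphi$ have average zero. Thus $\kappa_V=0$.

The case in which $V$ is a point cannot be discarded: the construction of \cite{N1} produces it whenever arbitrarily close members of the family have dense leaves.

One invalid step is in the proof of Lemma~24 of \cite{N1}. There $H$ is the closure of the holonomy group in a Lie group $G$, and the time-one map of a certain flow is said to be the identity on $G/H$. That map is multiplication by an element of $H$ on the side opposite to the holonomy action. It need not be the identity unless $H$ is normal.

\subsection{A consequence of the full statement}\label{sec:rigid}

\begin{proof}[Proof of Proposition~\ref{rigid}]
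The group $\GA$ acts simply transitively on the hyperbolic plane $\mathbb{H}^2$. So the developing map is a section of the flat $\mathbb{H}^2$-bundle of $\rho_0$, transverse to the horizontal foliation. Extend it smoothly to the flat bundles of the $\rho_t$. It stays transverse for small $t$. This is the Ehresmann--Thurston argument, and it gives a smooth family $\F^t$ of transversely hyperbolic foliations with holonomy $\rho_t$.

Suppose that $\rho_t$ is Zariski dense. The lift of $\F^t$ to the frame bundle is an $\mathfrak{sl}(2,\R)$-Lie foliation, so $\tau=0$. Its structural Lie algebra is the Lie algebra of the closure of the holonomy group, and by Zariski density it is an ideal. Hence $W$ is a point or has dimension $3$. In either case $W$ has a density invariant under all $X_a$; in the second case it is $|\omega_1\wedge\omega_2\wedge\omega_3|$. By \eqref{kappa}, $\kappa_b$ is exact, so $\xi(\F^t)=0$.

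For $t=0$, apply \eqref{kappa} on $M$ to the parallelism given by $\GA$. If $\kappa_b=dh$, then $h$ is basic, and the constant $\tau_a$ is the divergence of $X_a$ with respect to $e^hm_W$. Integration gives $\tau_a=0$ for all $a$, whereas $\GA$ is not unimodular. So $\xi(\F^0)\ne0$.

Zariski dense $\rho_t$ with $t$ arbitrarily small would therefore contradict (C).
\end{proof}

The same proof shows that this rigidity already follows from Corollary~2 of \cite{N1}, the closedness of the set of minimizable parameters.

Finally, we show that finite generation alone does not force the rigidity. Let $\lambda=(3+\sqrt5)/2$, and let $u^+(y)$ and $u^-(y)$ be the upper and lower unipotent matrices with entry $y$. In $\PGL(2,\R(t))$, consider
\[
\Gamma=\big\langle u^+(1),\ \diag(\lambda,1)\big\rangle,\qquad
K=\big\langle u^\pm(y),\ \diag(1+y,1)\ :\ y=t,\ \lambda t\big\rangle .
\]
Here $\Gamma\cong\pi_1T^3_A$ is the holonomy group of Carri\`ere's flow. It normalizes $K$. The only nontrivial check is the identity
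\[
u^+(1)\,u^-(y)\,u^+(-1)=u^-\Big(\frac{y}{1+y}\Big)\,\diag\Big(1+y,\frac1{1+y}\Big)\,u^+\Big(\frac{-y}{1+y}\Big),
\]
together with its conjugate by $\diag(-1,1)$.

Evaluation at small real $t$ gives representations of $K\rtimes\Gamma$ in $\PSL(2,\R)$. They are Zariski dense for $t\neq0$, and at $t=0$ they reduce to the projection onto $\Gamma$. Suppose that some fiber bundle $M\to T^3_A$ with closed connected fiber admits a surjection $\pi_1M\to K\rtimes\Gamma$ compatible with the projections to $\Gamma$. Then the pullback of Carri\`ere's flow to $M$ would disprove (C), by Proposition~\ref{rigid}. We have not been able to decide whether such a bundle exists.

\end{document}
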